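# Genealogies of the continuum hierarchical Cannings process: a short proof and the correct dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greven and den Hollander state that the genealogies of truncated hierarchical Cannings processes have a continuum-space limit exactly when a series in the large-scale rates diverges. This is false in both directions. We prove the theorem under the necessary and sufficient condition, which involves only small scales. The convergence reduces to one martingale for a pair of lineages, and needs no entrance laws or tightness estimates. We also correct the assertion that families occupy unions of balls.

## 1. Introduction

### 1.1 The model

Fix $N\ge2$. Let $G$ be the group of digit sequences in $(\mathbb Z/N)^{\mathbb Z}$ that vanish at all large indices. A *$k$-ball*, or ball of *level* $k$, is obtained by fixing the digits of index at least $k$. Its Haar measure is $|B|=N^k$. Individuals have a location in $G$ and a type in a compact metric space $\mathbb K$.

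- **Migration.** Each individual jumps at rate $m_k\ge0$ to a uniform point of its $k$-ball.
- **Block resampling.** Each $k$-ball has events at rate $F_k(dz)$, where $F_k$ is a finite measure on $(0,1]$. Its population is reshuffled uniformly, and a fraction $z$ is replaced by offspring of one random member.

The *$L$-truncation* keeps the levels $k>-L$ and calls the $(-L)$-balls *sites*. Each site has Fleming–Viot resampling with pair rate $N^Ld$ and Cannings events at rate $N^Lz^{-2}\Lambda(dz)$. Here $d\ge0$ and $\Lambda$ is a finite measure on $(0,1]$. Put
$$\gamma=d+|\Lambda|,\qquad \lambda_k=N^k\!\int z^2F_k(dz),\qquad Q_k=\sum_{j>k}(m_j+|F_j|).$$
We assume only that $0<Q_k<\infty$ for all $k$. In the notation of [GHKK], $m_k=c_{k-1}N^{1-k}$ and $F_k(dz)=N^{-k}z^{-2}\Lambda_k(dz)$.

Let $\mathbb U$ be the space of $(G\times\mathbb K)$-marked ultrametric measure spaces whose location marginal is Haar measure, with the localised Gromov-weak topology [DGP, GSW]. Distance is twice the time to the most recent common ancestor. A *depth-$h$ family* is a class of the relation $r<2h$. Section 2 defines the truncated genealogy process $\mathfrak U^L$ and a compact space $\overline{\mathbb U}\supset\mathbb U$.

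### 1.2 Previous results

Evans and Fleischmann [EF] constructed the type process on $G$ for stable migration without block resampling; see also [DEFKZ]. Greven, Sun and Winter [GSW] obtained the continuum limit of Fleming–Viot genealogies on $\mathbb Z$. Without geography, the dust criterion is due to Pitman [Pi], its meaning for metric measure spaces to [GPW], and the evolving genealogies with dust to Gufler [Gu]. Freeman [Fr] studied a hierarchical model with total replacement. The present model comes from [GHKK], and [GH1] treats its type process on $G$.

The main construction theorem of [GH2] is its Theorem 1, on the $L$-truncation limit. It is based on the condition
$$\sum_{k\ge0}\frac1{c_k}\sum_{l=0}^k\lambda_l=\infty.\tag{1}$$
Part (a) asserts the following under (1):

- (i) $\mathfrak U^L$ converges to a $\mathbb U$-valued process.
- (ii) The limit is Feller, strong Markov and càdlàg, and jumps only by block resampling.
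- (iii) It has a random decomposition into monotype families, each occupying a union of balls.

Part (b) asserts that otherwise no limit exists, common ancestors disappear, and the type process becomes deterministic. The proof uses [GH1], companion work on the truncated processes, entrance laws, Liggett–Spitzer bounds, tightness, and an existence theorem by duality. I know of no other proof.

### 1.3 Results

**The theorem of [GH2] cannot be proved as printed, because it is false.** Condition (1) is the criterion of [GHKK] for clustering as $t\to\infty$. The limit $L\to\infty$ is instead governed by point recurrence,
$$\sum_{k\le0}\frac{N^{-k}}{1+Q_k}<\infty,\tag{PR}$$
and by the no-dust condition
$$\sum_{k\le0}\int z\,F_k(dz)=\infty,\qquad\text{or}\qquad \gamma>0\text{ and (PR) holds.}\tag{ND}$$

Say that the *ball property* holds if, for all $0<h\le t$, almost surely, almost all of $G$ is covered by disjoint balls, each occupied up to a null set by one depth-$h$ family at time $t$.

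**Theorem.** Fix an initial state in $\mathbb U$.

1. **Convergence.** For all parameters, $\mathfrak U^L$ converges in law in $D([0,\infty),\overline{\mathbb U})$ to a Feller, strong Markov process $\mathfrak U$. Every jump of $\mathfrak U$ is a block-resampling transition.

2. **No dust.** Assume (ND).
   - The process $\mathfrak U$ has paths in $D([0,\infty),\mathbb U)$, and its semigroup preserves $C_b(\mathbb U)$.
   - If $d>0$ or $\int z^{-1}\Lambda(dz)=\infty$, the convergence holds in $D([0,\infty),\mathbb U)$. This is the usual assumption that makes $\mathfrak U^L$ itself $\mathbb U$-valued.
   - For $0<h\le t$, the depth-$h$ families of $\mathfrak U_t$ are countably many, open and closed, and monotype. Their masses are random.
   - For $t>0$, the sampling average of a bounded continuous function $\varphi$ of finitely many distances has positive variance, unless it equals $\varphi(0)$ almost surely.

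3. **Dust.** If (ND) fails, then for each $t>0$ almost surely $\mathfrak U_t\notin\mathbb U$, and no subsequence of $\mathfrak U^L_t$ has a limit law on $\mathbb U$. The probability that two sampled individuals have a common ancestor in $(0,t]$ tends to zero if and only if (ND) fails and all $F_k$ vanish. In that case $\mathfrak U$ is deterministic and its location–type measure follows the migration flow, which fixes $\mathrm{Haar}\otimes\theta$ for every type law $\theta$.

4. **Balls.** Assume (ND). The ball property holds if
$$\sum_{k\le0}\lambda_k=\infty\qquad\text{and}\qquad\liminf_{k\to-\infty}Q_{k-1}/Q_k>N.$$
Conversely, if all $m_k>0$, the ball property implies $\sum_{k\le0}\lambda_k=\infty$ and (PR).

Parts 1–3 give the exact dichotomy for arbitrary rates. In Part 4 the second hypothesis is the ratio test for (PR). I do not decide the cases between the two halves of Part 4. The ancestral-web theorems of [GH2] are not treated here.

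**Counterexamples to the printed statement.** Take $d=1$. First let $c_k=c^k$ and $\Lambda_k=\lambda^k\delta_{1/2}$, with $0<c,\lambda<N$. Then (ND) always holds, while (1) means $c\le\max(1,\lambda)$. By Part 4, the ball property holds exactly when $\lambda\le1$ and $\min(c,\lambda)<1$.

- For $\lambda=1<c$, condition (1) fails, yet the limit exists in $\mathbb U$ and is random. This refutes (b).
- For $c=\lambda=1$, condition (1) holds and the ball property fails. This refutes (a)(iii).
- Now take $c_k=1$ and $\Lambda_k=\min(1,N^{2k})\delta_{1/2}$. Then (1) holds. For $k\le0$ we have $Q_k\asymp N^{-k}$ and $\int zF_k(dz)=2N^k$, so (ND) fails. This refutes (a)(i).

The discrepancy is not one of normalisation: (1) depends only on $k\ge0$, and (ND) only on $k\to-\infty$.

**Method.** We run all truncations on the same non-interacting paths. The time two paths spend in a common site is then a martingale in $L$, and the whole coalescent is a function of the first meeting times of pairs. This gives uniform convergence of semigroups on a compact space. A counting argument excludes dust at fixed times, and Doob's inequality excludes it at all times.

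## 2. States and truncated processes

A single lineage moves between $0$-balls as a random walk: for $k\ge1$, it jumps at rate $m_k+|F_k|$ to a uniform $0$-ball in its $k$-ball. Start this walk from a strictly positive law. Let $w$ be its law at an independent $\mathrm{Exp}(1)$ time, spread uniformly over each $0$-ball. The walk started from $w$ has law at most $e^tw$ at time $t$. We weight every population by the density of $w$, so that it has total mass one.

An *array* consists of marks $(x_i,v_i)\in G\times\mathbb K$, indexed by *labels* $i\in\mathbb N$, and a $[0,\infty]$-valued pseudo-ultrametric $(r_{ij})$. It is *dissociated* if its restrictions to disjoint sets of labels are independent. Let $\overline{\mathbb U}$ be the set of laws of exchangeable dissociated arrays with $x_1\sim w$. This set is tight and weakly closed, hence compact. Using such laws as states follows [Gu].

Sampling embeds $\mathbb U$ homeomorphically in $\overline{\mathbb U}$, by [DGP, Theorem 1] and the definition of the topology. Weighting by $w$ is equivalent to localising, because the location marginal is fixed.

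A *monomial* is a function $\Phi(\mathfrak u)=\int\phi\,d\mathfrak u$ with
$$\phi=\prod_{i\le n}1_{B_i}(x_i)f_i(v_i)\prod_{i<j\le n}e^{-\alpha_{ij}r_{ij}}.$$
Here each $B_i$ is a ball or $G$, each $f_i:\mathbb K\to[0,1]$ is continuous, and $\alpha_{ij}\in\mathbb N_0$. Monomials separate points, and by dissociation they are closed under products. So their span is dense in $C(\overline{\mathbb U})$.

We quote three general facts.

**(F1) Ergodic decomposition** [Kal, Chapter 7]. Let $Y$ be an exchangeable array with i.i.d. locations of law $w$. Almost surely, the law obtained by sampling its labels uniformly from $\{1,\dots,n\}$ converges to some $\mathfrak v\in\overline{\mathbb U}$, the *state of $Y$*. Given $\mathfrak v$, the array has law $\mathfrak v$. If $Y$ is dissociated, $\mathfrak v$ is deterministic.

**(F2) Compactness** [GPW, Proposition 7.1; DGP, Theorem 3]. For $\mathfrak u\in\mathbb U$, let $\Delta_{n,a}(\mathfrak u)$ be the mass outside the $n$ heaviest classes of $r\le a$. A subset of $\mathbb U$ is relatively compact in $\mathbb U$ if, uniformly on it, $\lim_n\Delta_{n,a}=0$ for each $a>0$ and $\lim_{a\to\infty}\Delta_{1,a}=0$.

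**(F3) Feller processes** [EK, Theorems 4.2.7 and 4.2.11]. A Feller semigroup $P_t$ on a compact metric space has a càdlàg strong Markov realisation. Suppose Feller semigroups $P^L_t$ on closed subsets satisfy $\sup|P^L_tf-P_tf|\to0$ for each $t$ and each continuous $f$. If the initial laws converge, the processes converge in Skorokhod space.

The next lemma is a marked version of Vershik's criterion [Ve]; see also [Gu].

**Lemma 1.** A state $\mathfrak u\in\overline{\mathbb U}$ lies in $\mathbb U$ if and only if $\mathfrak u$-almost surely $r_{12}<\infty$ and $\inf_{j>1}r_{1j}=0$.

*Proof.* An i.i.d. sample from a separable metric space has both properties. Conversely, take a typical array and let $U$ be the metric completion of $(\mathbb N,r)$. By exchangeability, the limiting frequency of labels farther than $a$ from all of $1,\dots,n$ has mean $\mathfrak u(\min_{2\le j\le n+1}r_{1j}>a)$. This tends to zero for each $a>0$. So the empirical measures of $(i,x_i,v_i)$ on $U\times G\times\mathbb K$ are almost surely tight. By (F1), any limit point has sampling law $\mathfrak u$. ∎

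**The truncated process.** The *$L$-coalescent* is the following Markov chain of blocks of labels, located at sites.

- Blocks migrate at the rates $m_k$, $k>-L$.
- At a block event of level above $-L$, or a Cannings event in a site, each block in the ball takes part with probability $z$. The participants merge. All resulting blocks in the ball then move to independent uniform sites in it.
- Each pair of blocks in a site merges at rate $N^Ld$.

The chain is exchangeable and consistent under removal of labels. For $n$ labels its jump rates are bounded.

Given $\mathfrak u\in\overline{\mathbb U}$, take $x_i$ i.i.d. with law $w$ and run the chain from their sites for time $t$. Draw one *ancestor* per block from $\mathfrak u$, conditioned on the ancestors lying in the sites of the blocks. Let $v_i$ be the type of the ancestor of $i$, and put
$$r_{ij}=\begin{cases}2s&\text{if $i$ and $j$ merge at time }s\le t,\\ 2t+\text{the distance between their ancestors}&\text{otherwise.}\end{cases}\tag{2}$$
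Call this array $Y^L_t$, and let $P^L_t(\mathfrak u,\cdot)$ be the law of its state. Then
$$P^L_t\Phi(\mathfrak u)=\mathbf E\,\phi(Y^L_t).$$
This is the duality that characterises $\mathfrak U^L$ in [GH2, §5.1].

Sites are open and closed and have fixed positive mass, so $P^L_t\Phi$ is continuous. The Markov property of the chain gives $P^L_sP^L_t=P^L_{s+t}$. The kernels are carried by the closed set $\overline{\mathbb U}_L$ of states in which the digits below $-L$ are uniform and independent of everything else. On this set the semigroup is strongly continuous, because the rates are bounded.

By (F3) we obtain the càdlàg process $\mathfrak U^L$. It starts from $\mathfrak u$ with locations randomised within sites, and this initial state tends to $\mathfrak u$.

## 3. Convergence

### 3.1 Free paths

Give each $k$-ball a Poisson process of block events with intensity $ds\,F_k(dz)$. Give it also, for each label, a Poisson process of migration events with rate $m_k$. An event carries an independent uniform destination in the ball for each label it concerns. A block event concerns all labels, and also carries an independent coin of success probability $z$ for each.

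The *free path* $X_i$ starts at $x_i$. It is *hit* by every event that concerns it in a ball containing it, and then jumps to its destination. It *takes part* in a block event if it is hit and its coin succeeds. Its $k$-ball changes only at hits of level above $k$, which have rate $Q_k<\infty$. This defines càdlàg paths, level by level.

Let $\mathcal F_L$ be generated by the starting points and the events of level above $-L$, omitting all digits below $-L$. It determines the sites of all paths at all times.

**Lemma 2.** For fixed $t$ and $L\ge0$, the digits below $-L$ of the points $X_i(t)$ are i.i.d. uniform given $\mathcal F_L$.

*Proof.* Digit $-L-1$ of $X_i(t)$ is copied from the destination of its last hit of level at least $-L$, or from $x_i$ if there is none. Which source is used is determined by $\mathcal F_L$ and the times of the events of level $-L$. The source digits are i.i.d. uniform and independent of these data, and different labels have different sources. The resulting digits are $\mathcal F_{L+1}$-measurable, so we may iterate. ∎

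Thus at a fixed time, two given paths share a site with probability at most $N^{-L}$, and three with probability at most $N^{-2L}$. Also, $(X_i(t))_{i\le n}$ has a density.

### 3.2 Two paths

Two paths in the same $j$-ball are hit at level $j$ at total rate $\rho_j=2m_j+|F_j|$. After such a hit they share a $k$-ball, $k<j$, with probability $N^{k-j}$. Put $R_k=\sum_{j>k}\rho_j$, so that $Q_k\le R_k\le2Q_k$.

For given starting points, let $g_k(s)$ be $N^{-k}$ times the probability of sharing a $k$-ball at time $s$. Then
$$g_k'=\sum_{j>k}\rho_j(g_j-g_k),\qquad\text{so}\qquad (g_k-g_{k+1})'=-R_k(g_k-g_{k+1}).$$
Since $g_k\le N^{-k}$, summing gives
$$g_k(s)=\sum_{j\ge k}\big(g_j(0)-g_{j+1}(0)\big)e^{-R_js}\ \le\ p_k(s):=\Big(1-\frac1N\Big)\sum_{j\ge k}N^{-j}e^{-R_js}.\tag{3}$$
Equality holds if the paths start in the same $k$-ball. Put $p=p_{-\infty}$. Condition (PR) says that $\int_0^\infty e^{-s}p(s)\,ds<\infty$.

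Return to starting points of law $w$, and define
$$\ell^L_{ij}(t)=N^L\int_0^t1\{X_i(s)\text{ and }X_j(s)\text{ share a site}\}\,ds.$$

**Lemma 3.** Almost surely $\ell^L_{ij}$ converges locally uniformly to a continuous function $\ell_{ij}$. Under (PR), the convergence also holds in $L^1$ at each time. If (PR) fails, then $\ell_{ij}=0$.

*Proof.* Suppose (PR) fails. Let $H_L$ be the first time the paths share a site; it increases with $L$. By the strong Markov property,
$$1\ge\mathbf E\int_0^\infty e^{-s}d\ell^L(s)=\mathbf E[e^{-H_L}]\int_0^\infty e^{-s}p_{-L}(s)\,ds.$$
Hence $H_L\to\infty$ almost surely.

Suppose (PR) holds. By Lemma 2, $(\ell^L(t))_L$ is an $(\mathcal F_L)$-martingale, of the kind studied by Kahane [Kah]. The Markov property and (3) give
$$\mathbf E\big(\ell^L(s+\delta)-\ell^L(s)\big)^2\le2\delta\int_0^\delta p=o(\delta),$$
uniformly in $s$ and $L$. So the martingale converges almost surely and in $L^2$, and the limit obeys the same bound. On a bounded interval, the sum of its squared increments over the dyadic grid therefore tends to zero in mean. Hence the monotone limit on dyadic times extends continuously. Monotonicity makes the convergence locally uniform. ∎

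### 3.3 From pairs to the coalescent

Let $\sigma^L_{ij}$ be the first time $i$ and $j$ take part in the same block event of level above $-L$, and let $\sigma_{ij}=\inf_L\sigma^L_{ij}$. With independent $\mathrm{Exp}(1)$ variables $\xi_{ij}$, one per pair, put
$$\eta^L_{ij}=\inf\{s:\gamma\ell^L_{ij}(s)>\xi_{ij}\},\qquad\tau^L_{ij}=\sigma^L_{ij}\wedge\eta^L_{ij}.$$
Define $\eta_{ij}$ and $\tau_{ij}$ in the same way from $\ell_{ij}$ and $\sigma_{ij}$. Almost surely, $\xi_{ij}$ avoids the countably many values that $\gamma\ell_{ij}$ keeps on an interval. So Lemma 3 gives $\tau^L_{ij}\to\tau_{ij}$ almost surely.

Meeting times define a coalescent by the lookdown rule of [DK]. Each block sits on the free path of its least label, its *leader*. At time $s$, the block of a current leader $j$ joins that of the least current leader $i<j$ with $\tau_{ij}=s$, if there is one. Call the result $\Pi$, and call it $\Pi^L$ when $\tau^L$ is used. The rule is consistent in the number of labels, and *two labels that have met are never both leaders afterwards*.

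**Lemma 4.** Fix $n$ and $t$. Almost surely, on the labels $1,\dots,n$, the partitions $\Pi^L_t$ and $\Pi_t$ agree for all large $L$, and the merger times up to $t$ converge.

*Proof.* We first show that almost surely, for distinct $i,j,k$,
$$\tau_{ij}=\tau_{jk}=s<\infty\quad\Longrightarrow\quad\tau_{ik}\le s.\tag{4}$$
Since $\ell_{ij}$ is continuous, $\eta_{ij}$ has no finite atom given everything except $\xi_{ij}$. So we may assume $s=\sigma_{ij}=\sigma_{jk}$. If both infima are attained, all three labels take part in one event, and (4) holds.

Suppose $\sigma_{ij}$ is not attained. Then joint events accumulate at $s$ from the right, with levels tending to $-\infty$. Hence $X_i(s)=X_j(s)$. Immediately after a hit of $j$ these two paths differ almost surely, so $\sigma_{jk}$ is not attained either. Thus all three paths coincide at $s$.

Let $\pi$ be the probability that two paths started at the same point take part in joint events at arbitrarily small times. It does not depend on the point, and by the zero–one law $\pi\in\{0,1\}$. Apply the strong Markov property of the Poisson processes at $\sigma_{ij}$. If $\pi=0$, the unattained case has probability zero. If $\pi=1$, then $\sigma_{ik}\le s$. This proves (4).

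At a fixed time there is almost surely no event and no coincidence of paths. So $\tau_{ij}\notin\{0,t\}$ almost surely. Put small disjoint windows around the distinct values $\tau_{ij}<t$. For large $L$, each $\tau^L_{ij}$ lies in the window of its limit, or beyond $t$ if $\tau_{ij}>t$.

Suppose the two partitions agree before the window around $s$. Any two current leaders have $\tau_{ij}\ge s$, so by (4) the relation $\tau_{ij}=s$ splits the leaders into cliques. In both coalescents, all pairs in a clique meet during the window, and no other pairs of leaders do. So each clique becomes one block. Induction over the windows finishes the proof. ∎

On sites, $\Pi^L$ is the $L$-coalescent with its site mechanism replaced by pair mergers at rate $N^L\gamma$. The true $L$-coalescent can be run on the same free paths. Its rates differ only while three blocks share a site, and both total site-merger rates are at most $n^2\gamma N^L$. By Lemma 2, the two can be coupled to agree up to time $t$ except with probability
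$$O(N^L\cdot N^{-2L})=O(N^{-L}).\tag{5}$$

In the $L$-coalescent, the site of the block of $i$ moves like the site of a free path. So Lemma 4 and (5) give:
$$\text{given the starting points, the block of $i$ in $\Pi_s$ has a location distributed as $X_i(s)$.}\tag{6}$$

### 3.4 The limit process

Draw individuals from $\mathfrak u$, conditioned on their locations being $X_1(t),X_2(t),\dots$. This is well defined because finitely many endpoints have a density. It is consistent in the number of labels by dissociation. Use the individuals drawn for the leaders of $\Pi_t$ as ancestors, and define an array $Y_t$ by (2).

**Proposition 5.** For each monomial and each $t$, we have $P^L_t\Phi(\mathfrak u)\to\mathbf E\phi(Y_t)$ uniformly in $\mathfrak u\in\overline{\mathbb U}$.

*Proof.* Take $L$ so large that $\phi$ is constant on sites. Build $\widetilde Y^L_t$ from $\Pi^L$ and the same drawn individuals. The coalescent $\Pi^L$ depends only on $\mathcal F_L$ and the $\xi_{ij}$. By Lemma 2, averaging over the remaining digits turns conditioning on endpoints into conditioning on their sites. So (5) gives
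$$P^L_t\Phi(\mathfrak u)=\mathbf E\phi(\widetilde Y^L_t)+O(N^{-L}).$$
When $\Pi^L_t=\Pi_t$, the arrays $\widetilde Y^L_t$ and $Y_t$ differ only in their merger times. These do not depend on $\mathfrak u$, so Lemma 4 finishes the proof. ∎

In particular $Y_t$ is exchangeable. Let $P_t(\mathfrak u,\cdot)$ be the law of its state. By density, $P^L_tf\to P_tf$ uniformly for every $f\in C(\overline{\mathbb U})$. Hence $P_t$ preserves continuity and is a semigroup.

For strong continuity, let $\phi$ be constant on $(-L_0)$-balls. With probability tending to one as $t\to0$, the first $n$ labels neither merge nor are hit above level $-L_0$ by time $t$. In the absence of such hits, Lemma 2 makes their endpoints independent and uniform in their starting $(-L_0)$-balls. Ageing changes $\phi$ by $O(t)$. Thus $\|P_t\Phi-\Phi\|_\infty\to0$.

Now (F3) proves Part 1, except for the statement on jumps, which is proved in Section 5.

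## 4. The dichotomy

**Lemma 6.** Under (ND), $P_t(\mathfrak u,\mathbb U)=1$ for all $\mathfrak u\in\mathbb U$. The same holds for $P^L_t$ if $d>0$ or $\int z^{-1}\Lambda(dz)=\infty$.

*Proof.* Fix $h>0$, and let $A$ be the set of leaders among $1,\dots,n$ at time $h$. By exchangeability, the probability that label 1 is still a singleton is at most $\mathbf E|A|/n$. By Lemma 1, it suffices to show that $\mathbf E|A|/n\to0$.

*Suppose $\sum_{k\le0}\int zF_k(dz)=\infty$.* Then label 1 almost surely takes part in an event before $h$. Enumerate the block events in $[0,h]$ without reference to labels. At most one member of $A$ takes part in each. Hence
$$\mathbf E|A|\le M+n\,\mathbf P(\text{label 1 takes part in none of the first $M$ events}).$$
Divide by $n$, let $n\to\infty$, and then let $M\to\infty$.

*Suppose $\gamma>0$ and (PR) holds.* Given the paths, a fixed set $S$ has $\eta_{ij}>h$ for all its pairs with probability $\exp(-\gamma\sum_{i<j\in S}\ell_{ij}(h))$. A union bound over the $2^n$ sets gives
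$$\gamma\sum_{i<j\in A}\ell_{ij}(h)\le n$$
with probability at least $1-(2/e)^n$. Let $A'\subset A$ consist of the labels whose paths stay in a large ball $B$ up to time $h$. On the event just described, Cauchy–Schwarz over the $N^L|B|$ sites of $B$ gives
$$\frac{h|A'|^2}{|B|}\le\sum_{i,j\in A'}\ell^L_{ij}(h)\le nhN^L+\frac{2n}\gamma+\sum_{i\ne j\le n}|\ell^L_{ij}(h)-\ell_{ij}(h)|.$$
Divide by $n^2$, take expectations, and let $n\to\infty$ and then $L\to\infty$. Lemma 3 shows that $\mathbf E|A'|/n\to0$. Finally, $\mathbf E|A\setminus A'|/n$ is at most the probability that $X_1$ does not stay in $B$, which is small for large $B$.

For fixed $L$, use the first argument with the Cannings events in sites, or the second with $d\,\ell^L$ in place of $\gamma\ell$. ∎

**Lemma 7.** Under the respective assumptions of Lemma 6, $\mathfrak U$ and $\mathfrak U^L$ have paths in $D([0,\infty),\mathbb U)$.

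*Proof.* The argument is the same for both. For $\mathfrak u\in\mathbb U$, consider its $n$ heaviest classes of $r\le a$. Their descendants at time $t$ lie in at most $n$ classes of $r\le a+2t$. By (6) and the choice of $w$, each label descends from outside them with probability at most $e^t\Delta_{n,a}(\mathfrak u)$. Masses are limiting frequencies of labels, so
$$P_t\Delta_{n,a+2t}\le e^t\Delta_{n,a}.$$
Thus $e^{-t}\Delta_{n,a+2t}(\mathfrak U_{s+t})$, for rational $t\ge0$, is a nonnegative supermartingale. By Doob's inequality,
$$\mathbf P\Big(\sup_{t\in\mathbb Q_+}e^{-t}\Delta_{n,a+2t}(\mathfrak U_{s+t})>\varepsilon\Big)\le\varepsilon^{-1}\mathbf E\Delta_{n,a}(\mathfrak U_s).$$
By Lemma 6, the right side tends to zero as $n\to\infty$. For $n=1$, it also tends to zero as $a\to\infty$. The suprema are monotone in $n$ and $a$, so they tend to zero almost surely.

For rational $a$, cover $[0,T]$ by finitely many intervals $[s,s+a]$ with $s$ rational. Uniformly over rational $t\le T$, we obtain $\lim_n\Delta_{n,3a}(\mathfrak U_t)=0$ and $\lim_{a\to\infty}\Delta_{1,a+2T}(\mathfrak U_t)=0$. By (F2), these states lie in a compact subset of $\mathbb U$. That subset is closed in $\overline{\mathbb U}$, so it contains all values and left limits before $T$. ∎

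Weak convergence restricts to a subspace that carries all the laws involved. So Lemmas 6 and 7 give the Feller property on $\mathbb U$ and convergence in $D([0,\infty),\mathbb U)$.

In a separable ultrametric space, the classes of $r<2h$ are countably many, open and closed. For $h\le t$ they are monotype, because by (2) two labels at distance less than $2t$ have the same ancestor. This proves Part 2, except for the statements on randomness.

**Proof of Part 3.** If (ND) fails, then $\gamma\ell_{ij}=0$, and label 1 takes part in events at finite rate. It therefore remains a singleton for a positive time. By Lemma 1, $\mathfrak U_t\notin\mathbb U$ almost surely. By Part 1, no other limit law is possible.

The probability of a common ancestor tends to $\mathbf P(\tau_{12}<t)$. This is positive if some $F_k\ne0$. It is also positive if $\gamma>0$ and (PR) holds, since then $\mathbf E\ell_{12}(t)=\mathbf E\ell^0_{12}(t)>0$.

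In the remaining case there are no mergers, and the free paths are independent. So $Y_t$ is dissociated and its state is deterministic. Each type is read at the endpoint of a migration path, which gives the migration flow. ∎

## 5. Jumps and randomness

Define a kernel $J_{B,z}$ by the recipe of Section 2 with a single event and no elapsed time. Labels in $B$ take part with probability $z$, the participants merge, and the resulting blocks draw ancestors conditioned to lie in $B$. Other labels are unchanged. On $\mathbb U$ this is exactly the block-resampling transition of Section 1.1.

The kernel preserves continuity. It does not change the law of the sample outside $B$. So for a monomial in $n$ labels,
$$|\Phi(\mathfrak v)-\Phi(\mathfrak u)|\le n\,w(B)\qquad\text{for $J_{B,z}(\mathfrak u,\cdot)$-almost every }\mathfrak v.\tag{7}$$
For a function $f$ of two states, put
$$Jf(\mathfrak u)=\sum_k\ \sum_{k\text{-balls }B}\int F_k(dz)\int J_{B,z}(\mathfrak u,d\mathfrak v)f(\mathfrak u,\mathfrak v).$$

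**Proposition 8.** For every Borel $f\ge0$ that vanishes on the diagonal,
$$\mathbf E\sum_{0<s<T}f(\mathfrak U_{s-},\mathfrak U_s)\le\mathbf E\int_0^TJf(\mathfrak U_s)\,ds.\tag{8}$$

So every jump is a block-resampling transition, and the paths are continuous if all $F_k$ vanish. A transition in a monotype ball leaves the location–type measure unchanged, although it can change the genealogy.

*Proof.* Countably many open sets $\{|\Phi(\mathfrak v)-\Phi(\mathfrak u)|>\varepsilon\}$ cover the complement of the diagonal. So it suffices to treat continuous $f$ that vanish outside one such set. By (7), only balls with $n\,w(B)>\varepsilon$ contribute to $Jf$. Their levels are bounded below, and there are at most $n/\varepsilon$ per level. Their total rate is thus finite, and $Jf$ is continuous.

Fix $L$ so large that these balls have level above $-L$ and $\phi$ is constant on sites. The $L$-coalescent has bounded rates. So for any monomial $\Psi$ that is constant on sites, uniformly on $\overline{\mathbb U}_L$,
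$$\frac{P^L_\delta\Psi-\Psi}\delta\ \xrightarrow[\delta\to0]{}\ A_0\Psi+\sum_B\int F^L_B(dz)\,(J_{B,z}\Psi-\Psi).$$
Here $F^L_B$ is the event rate of the ball or site $B$. The operator $A_0$ is the sum of the ageing, migration and Fleming–Viot terms, each of which involves at most two labels.

Apply this to $\Psi\cdot(\Phi-c)^4$, written on five disjoint groups of labels, with $c=\Phi(\mathfrak u)$. Each term of $A_0$ leaves a factor $\phi-c$ untouched, so it vanishes at $\mathfrak u$ by dissociation. Hence
$$\frac1\delta\int P^L_\delta(\mathfrak u,d\mathfrak v)\,\Theta(\mathfrak u,\mathfrak v)\,(\Phi(\mathfrak v)-\Phi(\mathfrak u))^4$$
converges uniformly to the corresponding integral against $\sum_B\int F^L_B(dz)J_{B,z}$, whenever $\Theta$ is a continuous function of $\mathfrak u$ times $\Psi(\mathfrak v)$. The case $\Theta=1$ supplies a uniform bound, so Stone–Weierstrass extends this to every continuous $\Theta$.

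Our $f$ is of this form, and sites do not contribute to it. Therefore $\delta^{-1}\int P^L_\delta(\mathfrak u,d\mathfrak v)f(\mathfrak u,\mathfrak v)\to Jf(\mathfrak u)$ uniformly. Summing over a time grid of mesh $\delta$ and using Fatou's lemma gives (8) for $\mathfrak U^L$.

On Skorokhod space, the sum in (8) is lower semicontinuous, and the integral is bounded and continuous. Let $L\to\infty$. ∎

This completes Part 1.

**End of the proof of Part 2.** Fix $\mathfrak u\in\mathbb U$ and $a,s,\varepsilon>0$. Let $C$ be a class of $r\le a$ with positive mass. By Lemma 6, for some $n$, with positive probability the blocks of $1,\dots,n$ in $\Pi_{s/2}$ have total frequency above $1-\varepsilon$.

Given the history up to $s/2$, choose a $k$-ball $B$ that contains $X_1(s/2),\dots,X_n(s/2)$ and carries mass of $C$, with $m_k+|F_k|>0$. With positive probability, during $(s/2,s]$ each of these paths is hit at level $k$ and none is hit higher. As in Lemma 2, their endpoints are then independent and uniform in $B$. So with positive probability all $n$ individuals drawn at these endpoints lie in $C$. On this event, $\Delta_{1,a+2s}<\varepsilon$ for the state of $Y_s$.

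Take $a$ and $s$ small, and apply the Markov property at time $t-s$. This gives
$$\mathbf P(\Delta_{1,\varepsilon}(\mathfrak U_t)<\varepsilon)>0\qquad\text{for all }t,\varepsilon>0.$$
So $\varphi(0)$ lies in the support of the law of $\int\varphi\,d\mathfrak U_t$, which proves the variance statement.

Likewise, the largest depth-$h$ family has mass arbitrarily close to one with positive probability. Its mass is not almost surely one, since two lineages can remain in different $0$-balls up to time $t$. So the family masses are random. ∎

## 6. The ball property

We prove Part 4. For $K\le0$, let $\beta_K(h)$ be the probability that a given $K$-ball is occupied by one depth-$h$ family. By exchangeability, it is the limit as $n\to\infty$ of the probability that $n$ labels started uniformly in the ball have all merged before time $h$.

By Fubini's theorem, the ball property holds if and only if $\beta_K(h)\to1$ as $K\to-\infty$, for every $h>0$. The maximal single-family balls of level at most $0$ then form the disjoint cover.

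### 6.1 Sufficiency

By hypothesis, there are $q<1$ and $K_0$ such that $Q_j\ge(N/q)^{K-j}Q_K$ for $j\le K\le K_0$. Below, $C$ denotes constants independent of $j$, $K$ and $n$.

**Pairs.** Two paths started in the same $j$-ball satisfy
$$\mathbf P(\sigma>1/Q_K)\le Cq^{K-j}.\tag{9}$$
To prove this, let a hat denote the Laplace transform at $Q_K$. Sum $e^{-Q_Ks}$ over the times $s$ at which both paths take part in an event with level in $(-L,0]$. The mean of this sum is $\sum_{-L<k\le0}\lambda_k\hat g_k$. By (3) and the strong Markov property at the first such event,
$$\sum_{-L<k\le0}\lambda_k\hat g_k\le\mathbf E[e^{-Q_K\sigma}]\Big(1+\sum_{-L<k\le0}\lambda_k\hat p_k\Big).$$
Since $\sum_{k\le0}\lambda_k=\infty$, letting $L\to\infty$ gives $\mathbf Ee^{-Q_K\sigma}\ge\hat g_{-\infty}/\hat p$. In (3), the terms of index at least $j$ agree on the two sides. So
$$\hat p-\hat g_{-\infty}\le\sum_{i<j}\frac{N^{-i}}{Q_i}\le Cq^{K-j}\frac{N^{-K}}{Q_K},\qquad\hat p\ge\frac{N^{-K}}{6Q_K}.$$
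Markov's inequality for $1-e^{-Q_K\sigma}$ now gives (9).

**Many labels.** We use the pigeonhole pairing familiar from [EF, EMS]. Fix an integer $b\ge1$ such that the bound in (9) is at most $1/2$ when $K-j=b$. Start $n$ labels in a $K$-ball $B$. Let $I_s$ count the leaders at time $s$ that have not been hit above level $K$.

For $j\le K-b$, all but at most $N^{K-j}$ of these leaders can be paired within $j$-balls. By (9), each pair loses a leader within time $1/Q_{j+b}$ with probability at least $1/2$. So
$$\mathbf EI_{s+1/Q_{j+b}}\le\tfrac34\mathbf EI_s+\tfrac14N^{K-j}.$$
Choose $M$ with $(3/4)^M\le1/(2N)$, and apply this $M$ times at each level. Induction, starting from a level with $n\le2N^{K-j}$, gives
$$\mathbf EI_{s_j}\le2N^{K-j},\qquad s_j:=M\sum_{i\le j}1/Q_{i+b}.$$

The probability that some leader is hit above level $K$ before $s_j$ is at most
$$Q_K\int_0^{s_j}\mathbf EI_s\,ds\le CQ_K\sum_{i\le j}\frac{N^{K-i}}{Q_{i+b}}\le Cq^{K-j}.$$
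Otherwise all leaders are in $B$ at time $s_j$. Each then fails to meet label 1 within a further time $h/2$ with probability at most $\varepsilon_K$, where $\varepsilon_K\to0$ as $K\to-\infty$ by (9). Once $s_j<h/2$, we obtain
$$1-\beta_K(h)\le Cq^{K-j}+2N^{K-j}\varepsilon_K.$$
Let $K\to-\infty$ with $K-j$ fixed, and then let $K-j\to\infty$. ∎

### 6.2 Necessity

*Suppose (PR) holds and $\sum_{k\le0}\lambda_k<\infty$.* By (3), for two labels started uniformly in any ball,
$$\mathbf P(\tau_{12}\le h)\le hQ_0+\Big(\gamma+\sum_{k\le0}\lambda_k\Big)\int_0^hp.$$
For small $h$ this is below $1/2$. Then $\beta_K(h)\le1/2$ for all $K$.

*Suppose (PR) fails and all $m_k>0$.* Start infinitely many labels uniformly in a $K$-ball $B$, and let $S_s$ be the number of leaders at time $s$. Fix $\varepsilon<h$ and put $t_j=\varepsilon/(1+Q_j)$.

Pick the first label in each $j$-ball of $B$. By (6), its block is in that same ball at time $t_j$ with probability at least $1-\varepsilon$. So the event $D_j=\{S_{t_j}\ge N^{K-j}/2\}$ has probability at least $1-2\varepsilon$. Since $S$ is nonincreasing, and a sum of distinct powers of $N$ is at most twice its largest term,
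$$\int_0^hS_s\,ds\ge\frac14\sum_{j\le K}N^{K-j}t_j1_{D_j}.$$
The weights have infinite sum, because (PR) fails. By Markov's inequality, each partial sum reaches half its maximal value with probability at least $1-4\varepsilon$. Since $\varepsilon$ is arbitrary, $\int_0^hS_s\,ds=\infty$ almost surely.

Fix $k>l\ge K$. Each leader migrates at level $k$ at rate $m_k>0$. So with probability tending to one as $n\to\infty$, some leader among the first $n$ labels does so before time $h$. Follow the block that does so first.

It lands outside the $l$-ball containing $B$ with probability at least $1-N^{l-k}$. A block changes its $l$-ball only when its current leader is hit above level $l$, which happens at rate $Q_l$. This also applies to the block of label 1. Therefore
$$\beta_K(h)\le N^{l-k}+2hQ_l.$$
Letting $k\to\infty$ and then $l\to\infty$ gives $\beta_K(h)=0$. This completes the proof of the theorem. ∎
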